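\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{mainproposition}{Proposition}
\renewcommand{\themainproposition}{\Alph{mainproposition}}
\newtheorem{mainlemma}{Lemma}
\renewcommand{\themainlemma}{\Alph{mainlemma}}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathbf M^d}
\newcommand{\Q}{\mathcal Q}

\begin{document}

\title[Loss of upper semicontinuity by polynomial approximation]{On the loss of upper semicontinuity of metric entropy: a proof by polynomial approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

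\begin{abstract}
We give a short proof of the theorem of Bai, Lin and Tian that bounds the loss of upper semicontinuity of metric entropy for $C^r$ $(r>1)$ diffeomorphisms by the unstable dimension and the top Lyapunov exponent. The main step estimates the degree of polynomials that approximate the iterates on a Bowen ball. This estimate follows from Jackson's theorem, and it reduces the counting of orbits to linear algebra. The proof uses no semi-algebraic geometry, no unstable manifolds and no Ledrappier--Young theory.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}
For a $C^\infty$ diffeomorphism of a compact manifold, metric entropy is an upper semicontinuous function of the invariant measure \cite{Y87,N89}. In finite smoothness it can jump \cite{DN05,B14}, and one wants to know by how much. For a $C^r$ diffeomorphism $f$ in dimension $d$, the work of Yomdin, Newhouse and Buzzi \cite{Y87,N89,B97} bounds the jump by
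\[
\frac dr\lim_{n\to+\infty}\frac1n\log^+\|Df^n\|_0 .
\]
Burguet \cite{B12} removed the factor $d$ on surfaces. His method also bounds the jump of entropy by that of the Lyapunov exponents, and this was extended to dimension three in \cite{BL21,LuY25}.

Bai, Lin and Tian \cite{BLT26} obtained the estimate stated as Theorem \ref{thmA} below, and showed that it is sharp. Their proof passes to Pesin's unstable manifolds \cite{P76} by the theory of Ledrappier and Young \cite{LY85}. It then reparametrizes unstable disks, using the Yomdin--Gromov algebraic lemma \cite{G87,Bu08} in general and Burguet's lemmas \cite{B23} for curves.

Two later papers treat related questions. Liao, Tao, Tong and Yang \cite{LTTY26} bound the jump of partial entropies of $C^{1+\alpha}$ diffeomorphisms when the limit measure has a gap in its Lyapunov spectrum. Luo and Yang \cite{LuY26} show that for $C^{1,\alpha}$ maps, $0<\alpha\le1$, the jump of entropy is at most $1/\alpha$ times the jump of the sum of the positive exponents. They avoid both Yomdin theory and Pesin theory by studying the linearized orbit operator. Their constant does not improve with smoothness beyond $C^2$, so it does not give Theorem \ref{thmA} for $r>2$.

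In this paper we prove Theorem \ref{thmA}, for all $r>1$ and in all dimensions, by elementary means. From ergodic theory we quote the theorems of Birkhoff, Oseledets, Shannon--McMillan--Breiman and Brin--Katok, and the ergodic decomposition of entropy. From approximation theory we quote Jackson's theorem in one variable.

\subsection{Settings and results}
Let $\M$ be a compact $d$-dimensional Riemannian manifold without boundary (a boundary is allowed by Remark \ref{boundary}), and let $1<r<+\infty$. Invariant measures are Borel probability measures, with the weak* topology. For a diffeomorphism $f$ and an $f$-invariant measure $\mu$, put
\[
\lambda_1^+(f,\mu)=\int\lim_{q\to+\infty}\frac1q\log^+\|D_xf^q\|\,d\mu(x).
\]
We write $d^u_{\max}(f,\mu)$ for the $\mu$-essential supremum of the number of positive Lyapunov exponents, counted with multiplicity.

\begin{maintheorem}[Bai--Lin--Tian \cite{BLT26}]\label{thmA}
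Suppose that $f_n\to f$ in $\mathrm{Diff}^r(\M)$, that $\mu_n$ is $f_n$-invariant, and that $\mu_n\to\mu$. Put $k=\limsup_{n}d^u_{\max}(f_n,\mu_n)$. Then
\begin{equation}\label{main1}
\limsup_{n\to+\infty}h_{\mu_n}(f_n)\le h_\mu(f)+\frac kr\,\lambda_1^+(f,\mu).
\end{equation}
If $k=1$, then also
\begin{equation}\label{main2}
\limsup_{n\to+\infty}h_{\mu_n}(f_n)\le h_\mu(f)+\frac1{r-1}\Big(\lambda_1^+(f,\mu)-\liminf_{n\to+\infty}\lambda_1^+(f_n,\mu_n)\Big).
\end{equation}
\end{maintheorem}

\subsection{The outline of the proof}
As in \cite{B72,N89,LuY25,BLT26}, we compare entropy with the entropy of a fixed fine partition. The difference is controlled by the number of separated orbits in a Bowen ball. As in \cite{Y87}, factors $C^n$ in this number are harmless, because we pass to a high iterate at the end.

\subsubsection{Approximating the iterates by polynomials}
Say that a map has approximate degree at most $N$ if, for every $\kappa\ge1$, it is within $\kappa^{-r}$ of a polynomial of degree at most $\kappa N$. Lemma \ref{lemA} shows that composing with a $C^r$ map of size $L$ multiplies $N$ by at most $CL^{1/r}$. The domain is an arbitrary set, so the lemma can be iterated on a Bowen ball without subdividing or parametrizing it. Separated orbits that start on a $k$-plane then give linearly independent polynomials in $k$ variables, and a dimension count yields the exponent $k/r$ (Lemma \ref{lemB}).

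We have not found Lemma \ref{lemA}, or this use of it, in the literature. Its proof combines two classical devices: Bernstein's telescoping of polynomial approximants, and approximation in one variable at a time. Bounding entropy by degree goes back to Gromov \cite{G03}, and the independence argument is a standard form of the polynomial method.

\subsubsection{Counting on a line}
For \eqref{main2} we also use a lower bound on the derivative along a line (Lemma \ref{lemC}). This argument is Burguet's \cite{B12,B23}, and has its origin in the work of Downarowicz and Maass \cite{DM09}. We give a short complete proof of the form we need.

\subsubsection{Moving the orbits to a plane}
At a subexponential cost, typical orbits can be perturbed so that they all start on one affine $k$-plane (Lemma \ref{plane}). This is a finite-time version of an idea of Newhouse \cite{N88}. It needs only a Lyapunov--Perron fixed point argument, and it replaces unstable manifolds and their conditional measures.

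\section{Preliminaries}

The letter $C$ denotes constants, at least $1$, that depend only on $r$ and $d$ and may change from line to line. Constants $C_\rho$ may also depend on $\rho$. The norm $|\cdot|$ is Euclidean.

\subsection{Metric entropy}
Let $g$ be a diffeomorphism of $\M$ and $\Q$ a finite Borel partition. Put
\[
\mathrm d_n(x,y)=\max_{0\le i\le n}\mathrm d(g^ix,g^iy),\qquad \Q_n=\bigvee_{i=0}^ng^{-i}\Q,
\]
and let $B_n(x,\rho)$ be the closed $\mathrm d_n$-ball of center $x$ and radius $\rho$.

\begin{lemma}\label{separated}
Let $\nu$ be ergodic for $g$, let $\nu(K)>0$, and let $\tau>0$. There is $\rho\in(0,1)$ such that, for all large $n$, some atom of $\Q_n$ contains a set $S_n\subset K$ whose points are at mutual $\mathrm d_n$-distance greater than $\rho$, with
\[
\log\#S_n\ge n\big(h_\nu(g)-h_\nu(g,\Q)-\tau\big).
\]
\end{lemma}

\begin{proof}
The theorems of Brin--Katok \cite{BK83} and Shannon--McMillan--Breiman state that, for $\nu$-a.e.\ $x$,
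\[
\lim_{\rho\to0}\liminf_{n\to+\infty}-\tfrac1n\log\nu(B_n(x,\rho))=h_\nu(g),\qquad
\lim_{n\to+\infty}-\tfrac1n\log\nu(\Q_n(x))=h_\nu(g,\Q).
\]
After shrinking $K$ to a subset of positive measure, we therefore have $\rho$ and $n_0$ such that, for $x\in K$ and $n\ge n_0$,
\[
\nu(B_n(x,\rho))\le e^{-n(h_\nu(g)-\tau/3)},\qquad \nu(\Q_n(x))\ge e^{-n(h_\nu(g,\Q)+\tau/3)}.
\]
A maximal $\rho$-separated subset of $(K,\mathrm d_n)$ has at least $\nu(K)e^{n(h_\nu(g)-\tau/3)}$ points. They lie in at most $e^{n(h_\nu(g,\Q)+\tau/3)}$ atoms. Take an atom containing the most points.
\end{proof}

\begin{lemma}\label{usc}
Suppose that $g_n\to g$ uniformly, $\mu_n$ is $g_n$-invariant, $\mu_n\to\mu$ and $\mu(\partial\Q)=0$. Then $\limsup_nh_{\mu_n}(g_n,\Q)\le h_\mu(g)$.
\end{lemma}

\begin{proof}
Fix $m$. The image of $\mu_n$ under $(\mathrm{id},g_n,\dots,g_n^{m-1})$ converges to the image of $\mu$ under $(\mathrm{id},g,\dots,g^{m-1})$. The latter gives no mass to the boundary of a product of atoms of $\Q$. Hence
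\[
h_{\mu_n}(g_n,\Q)\le\frac1mH_{\mu_n}\Big(\bigvee_{i=0}^{m-1}g_n^{-i}\Q\Big)\longrightarrow\frac1mH_\mu\Big(\bigvee_{i=0}^{m-1}g^{-i}\Q\Big).
\]
Now let $m\to+\infty$.
\end{proof}

\subsection{Lyapunov exponents}

\begin{lemma}\label{frames}
Let $\nu$ be ergodic for $g$, with exponents $\chi_1\ge\dots\ge\chi_d$, and let $\Lambda=\mathrm{diag}(e^{\chi_1},\dots,e^{\chi_d})$. For $\nu$-a.e.\ $x$ there are linear isomorphisms $A_i(x):\R^d\to T_{g^ix}\M$, $i\ge0$, measurable in $x$, such that
\[
D_{g^ix}g\circ A_i(x)=A_{i+1}(x)\circ\Lambda,\qquad \log\|A_i(x)^{\pm1}\|=o(i).
\]
\end{lemma}

\begin{proof}
Oseledets' theorem \cite{O68} gives a measurable basis $v_1,\dots,v_d$ of $T_x\M$ with $\frac1i\log\|D_xg^iv_a\|\to\chi_a$, and it gives $\frac1i\log|\det D_xg^i|\to\sum_a\chi_a$. Let $A_0$ send the standard basis to this one, and put $A_i=D_xg^i\circ A_0\circ\Lambda^{-i}$. The columns and the determinant of $A_i$ have size $e^{o(i)}$, so Cramer's rule bounds the inverse.
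\end{proof}

\subsection{\texorpdfstring{The $C^r$ size of maps}{The Cr size of maps}}
For $s>0$, let $s^-$ be the largest integer strictly less than $s$. For a map $\phi$ on a convex set, let $[\phi]_s$ be the H\"older constant of exponent $s-s^-$ of $D^{s^-}\phi$, and put
\[
\|\phi\|_s=\sum_{j=0}^{s^-}\|D^j\phi\|_0+[\phi]_s .
\]
Precomposition with an affine map of ratio $\theta$ multiplies these terms by at most $\theta^j$ and $\theta^s$ respectively. For $s=r$ or $s=r-1$, the product and chain rules give
\begin{equation}\label{calculus}
\|\phi\psi\|_s\le C\|\phi\|_s\|\psi\|_s,\qquad \|\phi\circ\gamma\|_s\le C\|\phi\|_s
\end{equation}
for any curve $\gamma:[0,1]\to\R^d$ with $\|\gamma'\|_s\le12$. We put $\beta=\min\{1,r-1\}$. Note that $\|DG\|_{r-1}$ bounds the Lipschitz constant of $G$, the seminorm $[G]_r$, and the $\beta$-H\"older constant of $DG$. For maps of $\M$, the size $\|g\|_r$ is measured in a fixed finite atlas.

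\subsection{Jackson's theorem}
We use two classical facts about functions on $[-1,1]$; see \cite[Chapters 7 and 9]{DL93}.

\emph{Jackson's theorem.} For each integer $m\ge r$, a function $\phi$ is within $C[\phi]_r\,m^{-r}$ of a polynomial of degree at most $m$.

\emph{De la Vall\'ee Poussin means.} Let $F_m$ be the average of the first $m$ partial sums of the Chebyshev expansion. The operator $V_m=2F_{2m}-F_m$ on $C[-1,1]$ has norm at most $3$, fixes the polynomials of degree at most $m$, and takes values in those of degree less than $2m$.

Together they give $\|\phi-V_m\phi\|_0\le C[\phi]_r\,m^{-r}$ for $m\ge r$.

\begin{lemma}\label{jackson}
Let $\Psi:[-1,1]^l\to\R$ be continuous. Suppose that its restriction to every segment parallel to the $a$-th axis has seminorm $[\,\cdot\,]_r$ at most $\omega_a$. Given integers $m_a\ge r$, there is a polynomial $\Pi$, of degree at most $2m_a$ in the $a$-th variable, such that
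\[
\|\Psi-\Pi\|_0\le C\sum_{a=1}^l3^a\omega_am_a^{-r}.
\]
The constant does not depend on $l$.
\end{lemma}

\begin{proof}
Let $W_a$ be $V_{m_a}$ acting in the $a$-th variable, and take $\Pi=W_1\cdots W_l\Psi$. Then $\Psi-\Pi=\sum_aW_1\cdots W_{a-1}(\Psi-W_a\Psi)$, and each $W_a$ has norm at most $3$.
\end{proof}

\subsection{The approximation lemma}

\begin{definition}
Let $X\subset\R^d$ be any set and let $N\ge1$. A map $u:X\to\R^d$ has \emph{approximate degree at most $N$} if, for every real $\kappa\ge1$, there is a polynomial map $p:\R^d\to\R^d$ with
\[
\deg p\le\kappa N\qquad\text{and}\qquad|u-p|\le\kappa^{-r}\ \text{ on }X.
\]
\end{definition}

\begin{mainlemma}\label{lemA}
Let $u:X\to\R^d$ have approximate degree at most $N$, with $|u|\le1$ on $X$. Let $G:\R^d\to\R^d$ satisfy $\|DG\|_{r-1}\le L$, where $L\ge1$. Then $G\circ u$ has approximate degree at most $CL^{1/r}N$.
\end{mainlemma}

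\begin{proof}
Since $r>1$, we can fix $b=b(r,d)\ge2$ with $3^d2^rb^{\,r-r^2}\le\frac12$. Let $J\ge1$ be an integer. Choose polynomial maps $p_0=0,p_1,\dots,p_J$ with $\deg p_j\le b^jN$ and $|u-p_j|\le b^{-jr}$ on $X$. For $1\le j\le J$ put
\[
\sigma_j=2b^{-(j-1)r},\qquad t_j=(p_j-p_{j-1})/\sigma_j .
\]
Then $\deg t_j\le b^jN$, and $|t_j|\le1$ on $X$. We treat the $t_j$ as independent variables: define
\[
\Psi(y_1,\dots,y_J)=G(\sigma_1y_1+\dots+\sigma_Jy_J),\qquad y_j\in[-1,1]^d .
\]
The map $\Psi(t_1,\dots,t_J)=G\circ p_J$ is within $Lb^{-Jr}$ of $G\circ u$ on $X$.

In each coordinate of $y_j$, the seminorm $[\,\cdot\,]_r$ of $\Psi$ is at most $L\sigma_j^r\le CLb^{-jr^2}$. List the coordinates of $y_1$ first, then those of $y_2$, and so on. Apply Lemma \ref{jackson} to each component of $\Psi$, giving the coordinates of $y_j$ the integer
\[
m_j=\lceil r+2^{-j}b^{J-j}\rceil .
\]
We obtain a polynomial map $\Pi$ with
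\[
\|\Psi-\Pi\|_0\le CL\sum_{j=1}^J3^{dj}b^{-jr^2}\big(2^{-j}b^{J-j}\big)^{-r}
=CLb^{-Jr}\sum_{j=1}^J\big(3^d2^rb^{\,r-r^2}\big)^j\le CLb^{-Jr}.
\]
The polynomial map $p=\Pi(t_1,\dots,t_J)$ satisfies
\[
\deg p\le\sum_{j=1}^J2d\,m_jb^jN\le2dN\sum_{j=1}^J\big((r+1)b^j+2^{-j}b^J\big)\le Cb^JN,
\]
and $|G\circ u-p|\le C_1Lb^{-Jr}$ on $X$, for some $C_1=C_1(r,d)\ge1$.

Given $\kappa\ge1$, take the least $J\ge1$ with $b^J\ge(C_1L)^{1/r}\kappa$. The error is then at most $\kappa^{-r}$, and the degree is at most $CL^{1/r}N\kappa$.
\end{proof}

\subsection{The counting lemmas}\label{counting}
Let $n\ge1$, and let $G_0,\dots,G_{n-1}:\R^d\to\R^d$ satisfy $\|DG_i\|_{r-1}\le L_i$, where $L_i\ge1$. Put
\[
u_0=\mathrm{id},\qquad u_{i+1}=G_i\circ u_i,\qquad L=L_0\cdots L_{n-1}.
\]
For $0<\rho<1$, we call a set $S\subset\R^d$ a \emph{$\rho$-packing} if, for all $x\in S$ and $y\in S\setminus\{x\}$,
\[
\max_{0\le i\le n}|u_i(x)|\le1\qquad\text{and}\qquad\max_{0\le i\le n}|u_i(x)-u_i(y)|\ge\rho .
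\]
Comparing volumes in $(\R^d)^{n+1}$ gives the crude bound $\#S\le(3/\rho)^{d(n+1)}$.

\subsubsection{Counting on a plane}

\begin{mainlemma}\label{lemB}
If a $\rho$-packing $S$ lies in an affine subspace of dimension $k$, then
\[
\#S\le C_\rho\,C^nL^{k/r}.
\]
\end{mainlemma}

\begin{proof}
The identity has approximate degree at most $1$. By Lemma \ref{lemA} and induction, each $u_i|_S$ has approximate degree at most $N=C^nL^{1/r}$. Put $\kappa=(4\sqrt{n+1}/\rho)^{1/r}$. Then $(u_0,\dots,u_n)$ is within $\rho/4$, on $S$, of a polynomial map $P$ of degree at most $\kappa N$. For distinct $x,y\in S$ we get
\[
\rho/2\le|P(x)-P(y)|\le3\sqrt{n+1}.
\]
Let $m=\lceil36d(n+1)^2\rho^{-2}\log(3/\rho)\rceil$, and for $x\in S$ define the polynomial
\[
Q_x(y)=\Big(1-\frac{|P(y)-P(x)|^2}{9(n+1)}\Big)^m .
\]
Then $Q_x(x)=1$. For $y\in S\setminus\{x\}$, the crude bound gives
\[
0\le Q_x(y)\le\exp\Big(-\frac{m\rho^2}{36(n+1)}\Big)\le\frac1{\#S}.
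\]
So the matrix $(Q_x(y))_{x,y\in S}$ is strictly diagonally dominant, hence invertible. The restrictions of the $Q_x$ to the subspace are therefore linearly independent polynomials in $k$ variables, of degree at most $2m\kappa N$. Thus $\#S\le(2m\kappa N+1)^k$. Since $m\kappa\le C_\rho(n+1)^3$, the lemma follows.
\end{proof}

\subsubsection{Counting on a line}

\begin{mainlemma}[after Burguet \cite{B12,B23}]\label{lemC}
Let a $\rho$-packing $S$ lie on a line with unit direction $\xi$. Suppose that $|D_xu_n(\xi)|\ge V\ge1$ for all $x\in S$. Then
\[
\#S\le C_\rho\,C^n\Big(1+\frac1n\log L\Big)^n\Big(\frac LV\Big)^{1/(r-1)}.
\]
\end{mainlemma}

\begin{proof}
Put $s=r-1$. Write the line as $t\mapsto x_0+t\xi$, and put $\gamma_i(t)=u_i(x_0+t\xi)$ and $v_i=\gamma_i'$. Thus $v_{i+1}=(DG_i\circ\gamma_i)\,v_i$.

\textbf{First step: fixing the speeds.} The \emph{type} of a point $x_0+t\xi\in S$ is the sequence $(a_0,\dots,a_n)$ of integer powers of $2$ such that $a_i\le|v_i(t)|<2a_i$. We have $a_0=1$, $a_n\ge\max\{1,V/2\}$ and $a_{i+1}<2L_ia_i$. Hence the numbers $\lceil\log_2L_i\rceil+\log_2(a_i/a_{i+1})$, $0\le i<n$, are nonnegative integers. They determine the type, and their sum is at most $E=\lfloor n+\log_2L\rfloor$. So the number of types is at most
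\[
\binom{E+n}{n}\le\Big(\frac{e(E+n)}n\Big)^n\le C^n\Big(1+\frac1n\log L\Big)^n .
\]
Fix a type that occurs, and let $T$ be the set of parameters of the points of that type.

\textbf{Second step: subdivision.} For a compact interval $I$, possibly a point, let $\|v\|_I$ be the norm $\|\cdot\|_s$ of $v$ after $I$ is parametrized affinely by $[0,1]$. This norm does not increase when $I$ shrinks. Call $I$ \emph{$i$-regular} if
\[
\|v_i\|_I\le3a_i\qquad\text{and}\qquad|I|\le4/a_i .
\]
We claim that if $I$ is $i$-regular, then $T\cap I$ is covered by at most $C(L_ia_i/a_{i+1})^{1/s}$ subintervals that are $(i+1)$-regular.

Write $v=v_{i+1}$ and $a=a_{i+1}$. On $I$, the rescaled curve $\gamma_i$ has derivative of norm $|I|\,\|v_i\|_I\le12$. So \eqref{calculus} gives $\|v\|_I\le CL_ia_i$. Cut $I$ into $\lceil(L_ia_i/a)^{1/s}\rceil\le C(L_ia_i/a)^{1/s}$ equal intervals $I_1$. On each of them the rescaled seminorm $[v]_s$ is at most $Ca$. Hence $\|v-P\|_{I_1}\le Ca$, where $P$ is the Taylor polynomial of $v$ of degree $s^-$ at an endpoint of $I_1$.

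It follows that $T\cap I_1$ lies in a set $\{t\in I_1:|P(t)|\le Ca\}$. Since $|P|^2$ is a polynomial of degree at most $2s^-$, this set is a union of at most $C$ intervals $I_2$. All norms on the polynomials of degree at most $s^-$ on $[0,1]$ are equivalent. So $\|P\|_{I_2}\le Ca$, and therefore $\|v\|_{I_2}\le Ca$.

Cut $I_2$ into at most $C$ equal intervals $I_3$, so short that the terms of positive order in $\|v\|_{I_3}$ add up to at most $a/2$. Then $v$ varies by at most $a/2$ on $I_3$. If $I_3$ meets $T$, then $a\le|v|<2a$ at one of its points, and so
\[
\|v\|_{I_3}\le3a,\qquad|\gamma_{i+1}(t)-\gamma_{i+1}(t')|\ge\tfrac a2|t-t'|\quad(t,t'\in I_3).
\]
As $|\gamma_{i+1}|\le1$ on $T$, the convex hull of $T\cap I_3$ has length at most $4/a$. It is thus $(i+1)$-regular, which proves the claim.

\textbf{Third step: counting.} The convex hull of $T$ is $0$-regular. Applying the claim $n$ times, we cover $T$ by at most $C^n(L/a_n)^{1/s}\le C^n(2L/V)^{1/s}$ intervals. Each of them lies in an $i$-regular interval for every $i\le n$, so on it every $\gamma_i$ has length at most $12$. Between consecutive points of $T$, some $\gamma_i$ travels a distance at least $\rho$. So each interval contains at most $1+12(n+1)/\rho$ points of $T$. Summing over the intervals and the types proves the lemma.
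\end{proof}

\section{Bounding the entropy of ergodic measures}

For a diffeomorphism $g$ and a measure $\nu$, put
\[
\ell(g,\nu)=\int\log(1+\|D_xg\|)\,d\nu(x).
\]
In this section we prove two estimates. The scale $\varepsilon$ in them depends on the $C^r$ size of the map, but the constant $C$ depends only on $r$ and $d$.

\begin{mainproposition}\label{propA}
For every $\Upsilon>0$ there is $\varepsilon>0$ with the following property. Let $g\in\mathrm{Diff}^r(\M)$ with $\|g\|_r\le\Upsilon$, and let $\Q$ be a finite Borel partition with $\operatorname{diam}\Q<\varepsilon/2$. If $\nu$ is ergodic for $g$ and has exactly $k$ positive exponents, then
\[
h_\nu(g)\le h_\nu(g,\Q)+\frac kr\,\ell(g,\nu)+C.
\]
\end{mainproposition}

\begin{mainproposition}\label{propB}
In the same setting, if $k\le1$, then
\[
h_\nu(g)\le h_\nu(g,\Q)+\frac{\ell(g,\nu)-\lambda_1^+(g,\nu)}{r-1}+\log\big(1+\ell(g,\nu)\big)+C.
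\]
\end{mainproposition}

\subsection{\texorpdfstring{The choice of $\varepsilon$}{The choice of epsilon}}\label{charts}
For $z\in\M$, identify $T_z\M$ isometrically with $\R^d$ and put $\varphi_z(v)=\exp_z(\varepsilon v)$. The maps $\exp_{gz}^{-1}\circ g\circ\exp_z$ fix $0$. They are defined, and bounded in $C^r$, on a ball about $0$, with radius and bound depending only on $\Upsilon$ and $\M$. So for small $\varepsilon$ we have, on $\{|v|\le2\}$,
\[
\varphi_{gz}^{-1}\circ g\circ\varphi_z=D_zg+\omega_z,\qquad\|\omega_z\|_r=O(\varepsilon^\beta),
\]
uniformly in $z$ and $g$. Fix a smooth function $\zeta$, supported in $\{|v|<2\}$ and equal to $1$ on the unit ball. Define $G^z=D_zg+\zeta\omega_z$ on all of $\R^d$. We choose $\varepsilon$ so small that every $\varphi_z$ is a $1$-Lipschitz embedding of the unit ball, and
\[
\|DG^z\|_{r-1}\le1+\|D_zg\|\qquad\text{for all }z\in\M .
\]

\begin{remark}\label{boundary}
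If $\M$ has a boundary, use the distance and the exponential maps of a closed manifold containing it. Extend $g$ to a neighborhood of $\M$, with $C^r$ size controlled by $\Upsilon$. Nothing else in the proof changes.
\end{remark}

\subsection{From entropy to packings}\label{packings}
Fix $g,\nu,\Q$ as in Proposition \ref{propA}, and fix $\tau>0$. Below, terms $o(n)$ may depend on these data, but they are uniform in the points considered. By Birkhoff's theorem, Lemma \ref{frames} and Egorov's theorem, there is a set $K$ with $\nu(K)>0$ such that, uniformly for $x\in K$,
\[
\sum_{i=0}^{n-1}\log(1+\|D_{g^ix}g\|)=n\ell(g,\nu)+o(n),\qquad\max_{0\le i\le n}\log\|A_i(x)^{\pm1}\|=o(n).
\]
Let $\rho$ and $S_n\subset K$ be given by Lemma \ref{separated}, and pick $z\in S_n$. We use the notation of Section \ref{counting} with
\[
G_i=G^{g^iz},\qquad L_i=1+\|D_{g^iz}g\|,\qquad\text{so that}\quad\log L=n\ell(g,\nu)+o(n).
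\]
Identify $S_n$ with its image under $\varphi_z^{-1}$. For $x\in S_n$ and $0\le i\le n$, the point $x_i=u_i(x)$ represents $g^ix$ in the chart $\varphi_{g^iz}$, and $|x_i|\le\frac12$. The charts are $1$-Lipschitz, so $S_n$ is a $\rho$-packing. Read in these charts, the maps $A_i(x)$ become matrices $B_i=B_i(x)$ with
\begin{equation}\label{cocycle}
D_{x_i}G_i\,B_i=B_{i+1}\Lambda\quad(0\le i<n),\qquad\|B_i^{\pm1}\|\le\Theta\quad(0\le i\le n).
\end{equation}
Here $\Theta=e^{o(n)}$ does not depend on $x$, and we may take $\Theta\ge n$.

\subsection{Moving the orbits to a plane}
Recall that $\Lambda=\mathrm{diag}(e^{\chi_1},\dots,e^{\chi_d})$, where $\chi_1\ge\dots\ge\chi_d$ and exactly $k$ of the $\chi_a$ are positive. Let $\mathbf e_1$ be the first standard basis vector.

\begin{lemma}\label{perron}
Let $\delta>0$, and let $H_i=\Lambda+R_i$, $0\le i<n$, be $C^1$ maps of $\R^d$ such that
\[
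|R_i(w)|\le\frac\delta n\quad\text{and}\quad\|D_wR_i\|\le\frac1{3n}\qquad\text{for }|w|\le\delta .
\]
Then there are $w_0,\dots,w_n$ with $|w_i|\le\delta$, $w_{i+1}=H_i(w_i)$ and $w_0\in\R^k\times\{0\}$. If $k\ge1$, then moreover
\[
|D_{w_0}(H_{n-1}\circ\dots\circ H_0)\,\mathbf e_1|\ge\tfrac12e^{n\chi_1}.
\]
\end{lemma}

\begin{proof}
Let $\pi^+$ be the orthogonal projection onto $\R^k\times\{0\}$, and let $\pi^-=\mathrm{id}-\pi^+$. Consider the equations
\[
w_i=\sum_{0\le j<i}\Lambda^{i-j-1}\pi^-R_j(w_j)-\sum_{i\le j<n}\Lambda^{i-j-1}\pi^+R_j(w_j),\qquad0\le i\le n.
\]
Each matrix $\Lambda^{i-j-1}\pi^\pm$ that occurs has norm at most $1$. So the right side defines a contraction of $\{\max_i|w_i|\le\delta\}$ into itself. Its fixed point satisfies $w_{i+1}-\Lambda w_i=R_i(w_i)$ and $\pi^-w_0=0$.

If $k\ge1$, then $e^{-\chi_1}D_{w_i}H_i$ is within $\frac1{3n}$ of $e^{-\chi_1}\Lambda$, which has norm $1$ and fixes $\mathbf e_1$. The product of these $n$ matrices is therefore within $(1+\frac1{3n})^n-1<\frac12$ of $e^{-n\chi_1}\Lambda^n$.
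\end{proof}

\begin{lemma}\label{plane}
For all large $n$ there is a $\rho/2$-packing $S_n'$, contained in an affine subspace of dimension $k$, with
\begin{equation}\label{lower}
\log\#S_n'\ge n\big(h_\nu(g)-h_\nu(g,\Q)-\tau\big)-o(n).
\end{equation}
If $k=1$ and $\xi$ is a unit direction of this line, then $|D_yu_n(\xi)|\ge e^{n\chi_1}/(2\Theta^2)$ for all $y\in S_n'$.
\end{lemma}

\begin{proof}
Put $\delta=\Theta^{-1-4/\beta}$ and $\eta=\delta\Theta^{-3}$. Up to an error $\eta$, the pair $(x,B_0(x))$ takes at most $(C\Theta/\eta)^{d+d^2}=e^{o(n)}$ values. So there are a set $S^*\subset S_n$ with $\#S^*\ge e^{-o(n)}\#S_n$ and a point $x^*\in S^*$ such that, with $B^*=B_0(x^*)$,
\[
|x-x^*|\le\eta\quad\text{and}\quad\|B_0(x)-B^*\|\le\eta\qquad\text{for all }x\in S^*.
\]
Fix $x\in S^*$ and introduce the affine coordinates
\[
\psi_0(w)=x^*+B^*w,\qquad\psi_i(w)=x_i+B_iw\quad(1\le i\le n).
\]
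Note that $\psi_0$ does not depend on $x$. For $0\le i\le n$ and $|w|\le\delta$ we have $|\psi_i(0)-x_i|\le\eta$, $\|D\psi_i-B_i\|\le\eta$, $\|D\psi_i\|\le\Theta$, and
\begin{equation}\label{close}
|\psi_i(w)-x_i|\le\eta+\Theta\delta\le2\Theta^{-4/\beta}.
\end{equation}
Write $H_i=\psi_{i+1}^{-1}\circ G_i\circ\psi_i=\Lambda+R_i$. The number $\Gamma=1+\|Dg\|_0$ bounds both $DG_i$ and its $\beta$-H\"older constant. So \eqref{cocycle} and \eqref{close} give, for $|w|\le\delta$,
\begin{align*}
|R_i(0)|&=\big|B_{i+1}^{-1}\big(G_i(\psi_i(0))-G_i(x_i)\big)\big|\le\Theta\Gamma\eta=\Gamma\Theta^{-2}\delta,\\
\|D_wR_i\|&=\big\|B_{i+1}^{-1}\big(D_{\psi_i(w)}G_i\,D\psi_i-D_{x_i}G_i\,B_i\big)\big\|\le\Theta\Gamma(2\Theta^{-3}+\eta)\le3\Gamma\Theta^{-2}.
\end{align*}
In particular $|R_i(w)|\le4\Gamma\Theta^{-2}\delta$. Since $\Theta\ge n$, Lemma \ref{perron} applies as soon as $n\ge9\Gamma$.

Put $y(x)=\psi_0(w_0)$, with $w_0$ given by that lemma. This point lies on the $k$-plane $\psi_0(\R^k\times\{0\})$, which is the same for all $x\in S^*$. Its orbit is $u_i(y(x))=\psi_i(w_i)$. By \eqref{close}, this orbit stays within $\rho/4$ of that of $x$ when $n$ is large. Hence the points $y(x)$, $x\in S^*$, are distinct and form a $\rho/2$-packing $S_n'$. Lemma \ref{separated} now gives \eqref{lower}.

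If $k=1$, then $\xi=\pm B^*\mathbf e_1/|B^*\mathbf e_1|$. The last assertion follows from Lemma \ref{perron}, from the identity $u_n\circ\psi_0=\psi_n\circ H_{n-1}\circ\dots\circ H_0$, and from the bounds $\|B^*\|\le\Theta$ and $\|B_n^{-1}\|\le\Theta$.
\end{proof}

\subsection{Proof of Proposition \ref{propA}}
The number $\rho$ does not depend on $n$, so Lemma \ref{lemB} gives
\[
\log\#S_n'\le n\log C+\frac kr\,n\,\ell(g,\nu)+o(n).
\]
Compare this with \eqref{lower}, divide by $n$, and let $n\to+\infty$. The constant $C$ does not depend on $\rho$ or $\tau$, so we may then let $\tau\to0$. \qed

\subsection{Proof of Proposition \ref{propB}}
If $k=0$, then $\lambda_1^+(g,\nu)=0$, and the claim follows from Proposition \ref{propA}. If $k=1$, then $\chi_1=\lambda_1^+(g,\nu)>0$. So $V=e^{n\chi_1}/(2\Theta^2)=e^{n\chi_1-o(n)}$ is at least $1$ for large $n$, and Lemma \ref{lemC} gives
\[
\log\#S_n'\le n\log C+n\log\big(1+\ell(g,\nu)\big)+n\,\frac{\ell(g,\nu)-\chi_1}{r-1}+o(n).
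\]
We conclude by \eqref{lower} as before. \qed

\section{Proof of Theorem \ref{thmA}}

\subsection{Ergodic decomposition}
After discarding finitely many terms, we have $d^u_{\max}(f_n,\mu_n)\le k$ for all $n$. Fix an integer $q\ge1$. The maps $f_n^q$ converge to $f^q$ in $C^1$, and their $C^r$ sizes are bounded by some $\Upsilon$. Take the corresponding $\varepsilon$, and a finite partition $\Q$ with $\operatorname{diam}\Q<\varepsilon/2$ and $\mu(\partial\Q)=0$.

Decompose $\mu_n$ into ergodic components for $f_n^q$. The exponents of $f_n^q$ are $q$ times those of $f_n$, so almost every component has at most $k$ positive exponents. The entropy and the entropy of $\Q$ are the averages of their values on the components \cite[Theorem 8.4]{W82}, and the same is clear for $\ell$ and $\lambda_1^+$. Integrating Proposition \ref{propA} therefore gives
\begin{equation}\label{int1}
q\,h_{\mu_n}(f_n)\le h_{\mu_n}(f_n^q,\Q)+\frac kr\,\ell(f_n^q,\mu_n)+C.
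\end{equation}
If $k=1$, Proposition \ref{propB} and the concavity of the logarithm give
\begin{equation}\label{int2}
q\,h_{\mu_n}(f_n)\le h_{\mu_n}(f_n^q,\Q)+\frac{\ell(f_n^q,\mu_n)-q\lambda_1^+(f_n,\mu_n)}{r-1}+\log\big(1+\ell(f_n^q,\mu_n)\big)+C.
\end{equation}

\subsection{Passing to the limit}
As $n\to+\infty$, we have $\ell(f_n^q,\mu_n)\to\ell_q:=\ell(f^q,\mu)$. Lemma \ref{usc} gives $\limsup_nh_{\mu_n}(f_n^q,\Q)\le q\,h_\mu(f)$. So \eqref{int1} yields
\[
\limsup_{n\to+\infty}h_{\mu_n}(f_n)\le h_\mu(f)+\frac kr\cdot\frac{\ell_q}q+\frac Cq .
\]
If $k=1$, then \eqref{int2} yields
\[
\limsup_{n\to+\infty}h_{\mu_n}(f_n)\le h_\mu(f)+\frac1{r-1}\Big(\frac{\ell_q}q-\liminf_{n\to+\infty}\lambda_1^+(f_n,\mu_n)\Big)+\frac{\log(1+\ell_q)+C}q .
\]
By dominated convergence, $\ell_q/q\to\lambda_1^+(f,\mu)$ as $q\to+\infty$. The constant $C$ does not depend on $q$. Letting $q\to+\infty$ proves \eqref{main1} and \eqref{main2}. \qed

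\end{document}
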